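\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\bigskip}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cV}{\mathcal V}
\title{On Lusztig's map and a dimension formula\\ for arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe Lusztig's map $\Psi$ on all unipotent classes of a connected reductive group, in any characteristic. Among the Weyl group classes all of whose Bruhat cells meet $\gamma$, the class $\Psi(\gamma)$ is the one with the lexicographically smallest rotation angles. We deduce this from a dimension formula for arbitrary conjugacy classes, which we prove without case analysis, also for disconnected groups. The argument gives a new proof that the number of unipotent classes is finite.
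\end{abstract}

\section{Introduction}

In \cite{KL}, Kazhdan and Lusztig attached a conjugacy class of the Weyl group $W$ to each unipotent class of a complex reductive group. For a connected reductive group $G$ over any algebraically closed field, Lusztig later constructed a surjection $\phi$ in the opposite direction, by means of the Bruhat decomposition, and a section $\Psi$ of $\phi$ \cite{L11,L12}. To find $\Psi(\gamma)$ from the definition, one computes the fibre $\phi^{-1}(\gamma)$ and selects the class with the smallest fixed space. Yun \cite{Yun} proved that over $\mathbb C$ the result is the Kazhdan--Lusztig map.

Let $B$ be a Borel subgroup containing a maximal torus $T$. For a conjugacy class $\gamma$, let $W_\gamma$ be the set of $w\in W$ such that $BwB$ meets $\gamma$, and let $w_\gamma$ be the element whose cell meets $\gamma$ densely. Carnovale and Costantini \cite{CC} showed that $\Psi(\gamma)$ is the class of $w_\gamma$ when $\gamma$ is unipotent and spherical. Their proof uses the formula $\dim\gamma=\ell(w_\gamma)+\rk(1-w_\gamma)$, which originates in \cite{CCC} and holds only for spherical classes.

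Our purpose is to remove the sphericity assumption from both statements. Write the eigenvalues of $w\in W$ in the geometric representation as $e^{\pm i\theta}$, where $\theta\in(0,\pi]$, or $\theta=2\pi$ for the eigenvalue $1$. List these angles in increasing order, with multiplicity. For classes $C,C'$ of $W$, write $C\prec C'$ if the list of $C$ is lexicographically smaller than that of $C'$. Our main result is the following.

\medskip
\noindent{\bf Theorem}\; {\em Let $\gamma$ be any unipotent class. Then $\Psi(\gamma)\subseteq W_\gamma$, and $\Psi(\gamma)\prec C$ for every other conjugacy class $C$ of $W$ contained in $W_\gamma$.}
\medskip

It is a consequence of a dimension formula. For $\alpha$ in the root system $\Phi$, let $\vartheta_w(\alpha)$ be the smallest angle of $w$ on whose eigenspace $\alpha$ does not vanish. For $w\in C$, put
$$\delta(C)=\dim T^w+\frac1{2\pi}\sum_{\alpha\in\Phi}\vartheta_w(\alpha).$$

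\noindent{\bf Theorem}\; {\em Let $\gamma$ be any conjugacy class of $G$. Then $\codim\gamma\le\delta(C)$ for every class $C\subseteq W_\gamma$. Equality holds if $C$ is minimal for $\prec$ among these classes, and then, for a suitable $w\in C$,
$$\codim\gamma=\ell(w)+|\Phi^w|+\dim T^w .$$}

Here $\Phi^w$ is the set of roots fixed by $w$. The last formula is proved for disconnected groups as well (Theorem~\ref{formula}). For spherical unipotent classes one recovers $w=w_\gamma$ and the theorem of \cite{CC}, whose conclusion holds for no other unipotent class (Corollary~\ref{spherical}).

Formulas of this kind were known through case-by-case computations. They were obtained by Lusztig for elliptic classes \cite[Theorem 0.7]{L11}, by Sevostyanov for all conjugacy classes in good characteristic \cite{Se2}, and by Duan for unipotent classes in any characteristic, also in disconnected groups \cite[Proposition 3.7]{Du}. Over $\mathbb C$, the numbers $\vartheta_w(\alpha)/2\pi$ are the root valuations of Yun's shallow elements \cite{Yun}, and the smallest angle is studied in \cite{SYZ}. Spherical classes that are not unipotent are treated in \cite{Ca}. Our proof of the second theorem covers all classes and all characteristics at once, and it uses neither a classification nor the existence of $\phi$. We minimize the angle through which an element of $\overline\gamma$ moves a semistable point of the building. Invariant theory then shows that a minimizing point is rigid, which allows us to pass to a Levi subgroup.

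The argument also reproves the finiteness of the number of unipotent classes, first obtained in all characteristics by Lusztig \cite{L76} using Deligne--Lusztig theory. Case analysis enters only when we compare the minimal class with $\Psi(\gamma)$. For this we use Lusztig's theorems and his lists of the fibres of $\phi$.

\section{Notation}

Let $k$ be an algebraically closed field and $G$ a connected reductive group over $k$, with derived group $G'$. Our induction requires disconnected groups. So we let $G$ be the identity component of a linear algebraic group $\widetilde G$ and fix a component $D$ of $\widetilde G$. We write $a\cdot h=aha^{-1}$. A {\em class} is a $G$-orbit $\gamma$ in $D$, and $\codim\gamma=\dim Z_G(g)$ for $g\in\gamma$.

Let $T,B,\Phi,W$ be as above and put $W_D=(N_{\widetilde G}(T)\cap D)/T$. Then $D$ is the disjoint union of the cells $BwB$, $w\in W_D$, and $W_\gamma\subseteq W_D$ is defined as before. We denote by $\dot w$ a representative of $w$. For a $\langle w\rangle$-orbit $O\subseteq\Phi$, let $n(O)$ be the number of $\alpha\in O$ with $\alpha>0>w\alpha$. Thus $\ell(w)=\sum_O n(O)$.

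Let $Y$ be the real span of the cocharacters of $T$, and $V\subseteq Y$ the span of the coroots. Fix a rational scalar product on $Y$ invariant under $N_{\widetilde G}(T)$. For $y\in Y$, let $P_y\supseteq T$ be the parabolic subgroup whose roots are those with $\alpha(y)\ge0$. For $w\in W_D$ and $\theta\in(0,\pi]\cup\{2\pi\}$, put
$$V_w^\theta=\{v\in V\mid wv+w^{-1}v=2\cos\theta\,v\}.$$
Let $\theta(w)$ be the least $\theta$ with $V_w^\theta\ne0$, and put $\theta(w)=2\pi$ if $V=0$. Let $\vartheta_w(\alpha)$ be the least $\theta$ with $\alpha(V_w^\theta)\neq0$, and put
$$\delta(w)=\dim Y^w+\frac1{2\pi}\sum_{\alpha\in\Phi}\vartheta_w(\alpha).$$
We write $w\prec w'$ if the functions $\theta\mapsto\dim V_w^\theta$ and $\theta\mapsto\dim V_{w'}^\theta$ differ, and the first is larger at the least $\theta$ where they do. An element of a set is {\em minimal} if no element of the set precedes it for $\prec$. Both $\delta$ and $\prec$ depend only on $W$-conjugacy classes.

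We recall the facts about Lusztig's maps that we need. They are not used before Lemma~\ref{fibres}.

\begin{theorem}\label{known}
Let $D=G$ and let $C$ be a conjugacy class of $W$.
\begin{enumerate}
\item If $\gamma$ is a class and $W_\gamma$ contains an element of minimal length of $C$, then $C\subseteq W_\gamma$.
\item Among the unipotent classes $\gamma$ with $C\subseteq W_\gamma$ there is one, $\phi(C)$, which lies in the closure of all the others.
\item For each unipotent class $\gamma$, the fibre $\phi^{-1}(\gamma)$ contains a unique class $\Psi(\gamma)$ whose elements have a fixed space of least dimension.
\end{enumerate}
\end{theorem}
For 1, see \cite[0.2]{L11}, \cite[Theorem 3.2.9]{GP} and \cite[Proposition 3.4]{EG}. Statement 2 is \cite[Theorem 0.4]{L11}, completed for bad primes in \cite[\S4]{L11} and \cite{Ge,LX}. Statement 3 is \cite[Theorem 0.2]{L12}.

\bigskip

Let $w\in W_D$ and $\theta\le\pi$. A non-zero dominant vector $x\in V_w^\theta$ is called {\em adapted to $w$, of angle $\theta$}, if every root vanishing at $x$ vanishes at $wx$. The following notation will always refer to such a pair $(w,x)$.

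Write $P=P_x=LU$, where $L\supseteq T$ is the Levi factor and $U$ the unipotent radical, and let $P^-=LU^-$ be the opposite parabolic subgroup. Then $L\ne G$ and $\dot w$ normalizes $L$. So $M=L\dot w$ is a component of a group with identity component $L$, and our notation applies to $(L,M,B_L)$, where $B_L=B\cap L$. We mark it with a subscript when needed.

All elements of $W_M=W_Lw$ act in the same way on $V\cap V_L^\perp$. Hence $x$ is adapted to each of them, and $\prec$ is the same relation on $W_M$ for $L$ and for $G$. We put
$$U_w=U\cap\dot wU^-\dot w^{-1},\qquad \nu=\dim U_w,\qquad S=U_wM,$$
and we let $\pr\colon S\to M$ be the projection. The group $L$ acts on $S$ by conjugation, and $\pr$ is equivariant.

The next lemma is a form of the cross-section theorems of \cite{Se1,HL,Du}. We include a proof in the generality we need.

\begin{lemma}\label{slice}
Let $x$ be adapted to $w$, of angle $\theta$.
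\begin{enumerate}
\item $n(O)=|O|\theta/2\pi$ for each orbit $O\subseteq\Phi\setminus\Phi_L$, and $\nu=|\Phi\setminus\Phi_L|\,\theta/2\pi$.
\item The conjugation map $U\times S\to PwP$ is an $L$-equivariant isomorphism.
\item The conjugation map $G\times S\to D$ is smooth. In particular $G\cdot S$ is open, and for a class $\gamma$ the set $\gamma\cap S$ is empty or of pure dimension $\nu+\dim L-\codim\gamma$.
\end{enumerate}
\end{lemma}
\pf Choose $\xi\in V\otimes\mathbb C$ with imaginary part $x$ and $w\xi=e^{-i\theta}\xi$, taking $\xi=ix$ if $\theta=\pi$. The roots vanishing at $\xi$ are those of $L$. Every other root $\alpha$ has a phase $\arg\alpha(\xi)\in\mathbb R/2\pi\mathbb Z$, different from $0$ and $\pi$, and $w$ increases phases by $\theta$.

For a half-open interval $I$, let $\mathfrak g_I$ be the sum of ${\rm Lie}\,L$ and the root spaces with phase in $I$. If $I$ has length at most $\pi$, the roots with phase in $I$ are the roots of a unipotent group $U_I$ normalized by $L$. A subdivision of $I$ gives a unique factorization of $U_I$, and conjugation by $m\in M$ maps $U_I$ to $U_{I+\theta}$. We have $U=U_{[0,\pi)}$ and $U_w=U_{[0,\theta)}$.

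1. Along an orbit $O$ the phase winds $|O|\theta/2\pi$ times around the circle. It passes $\pi$ exactly at the steps where $\alpha>0>w\alpha$. The map $\alpha\mapsto-w\alpha$ sends these roots bijectively to the roots of $U_w$.

2. Put $S_b=U_{[0,b)}M$. By the Bruhat decomposition, multiplication $S_\pi\times U_{[\pi-\theta,\pi)}\to PwP$ is an isomorphism. Hence so is $(s,v)\mapsto v^{-1}sv$. If $\theta\le b'<b\le\pi$ and $b-b'\le\theta$, the same formula gives an isomorphism $S_{b'}\times U_{[b'-\theta,b-\theta)}\to S_b$. Indeed,
$$v^{-1}umv=(v^{-1}u)(mvm^{-1})m,\qquad v^{-1}u\in U_{[0,b')},\quad mvm^{-1}\in U_{[b',b)}.$$
Compose these isomorphisms, from $b=\pi$ down to $b=\theta$. The intervals of the conjugating groups subdivide $[0,\pi)$, and the statement follows.

3. Let $h=um\in S$ and $\mathfrak p={\rm Lie}\,P$. By 2, the image of the differential at $(1,h)$, translated to $\mathfrak g={\rm Lie}\,G$, is a subspace $E$ containing $\mathfrak p$ and $(1-\Ad h)\mathfrak g$. So $E$ is $\Ad h$-stable and contains $\mathfrak p+\Ad(h)\mathfrak p=\Ad(u)\mathfrak g_{[0,\pi+\theta)}$.

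Take $j\ge0$ with $j\theta<\pi\le(j+1)\theta$. Then $\Ad(m^{-j})\mathfrak p^-\subseteq\mathfrak g_{[0,\pi+\theta)}$, so $E\supseteq\Ad(h^jum^{-j})\mathfrak p^-$. Moreover,
$$h^jum^{-j}=u\,(mum^{-1})\cdots(m^jum^{-j})\in U\,U_{[j\theta,(j+1)\theta)}\subseteq UU^-.$$
Thus $E\supseteq\mathfrak p+\Ad(v)\mathfrak p^-=\mathfrak g$ for some $v\in U$.\eop

By part 2, for $w'\in W_M$ we have
\begin{equation}\label{cells}
w'\in W_\gamma\iff \pr(\gamma\cap S)\cap B_Lw'B_L\ne\emptyset .
\end{equation}

We define {\em admissible} elements by induction on $\dim V$. An element $w\in W_D$ is admissible if either $\theta(w)=2\pi$, or there is a vector $x$ adapted to $w$, of angle $\theta(w)$, such that $w$ is admissible for $(L,M,B_L)$. In the second case, Lemma~\ref{slice}(1) gives
\begin{equation}\label{delta}
\delta(w)=\nu+\delta_L(w).
\end{equation}
This is a variant of the good position of He and Nie \cite{HN}, with the eigenvalue $1$ placed last as in \cite{Se2,Ma}.

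\begin{lemma}\label{adm}
Every $W$-conjugacy class in $W_D$ contains an admissible element. If $w$ is admissible, then:
\begin{enumerate}
\item $n(O)=\frac1{2\pi}\sum_{\alpha\in O}\vartheta_w(\alpha)$ for each orbit $O\subseteq\Phi\setminus\Phi^w$, and hence $\delta(w)=\ell(w)+|\Phi^w|+\dim Y^w$;
\item $G\cdot BwB$ is open in $D$;
\item $\codim\gamma\le\delta(w)$ whenever $w\in W_\gamma$.
\end{enumerate}
\end{lemma}
\pf We use induction on $\dim V$. Suppose first that $\theta(w)=2\pi$. Then $w$ is admissible and fixes all roots, so 1 is clear. Every element of $D$ normalizes a Borel subgroup, so $G\cdot BwB=D$. Also, $\codim\gamma\le\dim G'+\dim(G/G')^w=\delta(w)$.

Now let $\theta(w)\le\pi$. Take a generic $x\in V_w^{\theta(w)}$. By induction, the Levi factor of $P_x$ has a Borel subgroup containing $T$ for which $w$ is admissible. Multiplying it by $R_u(P_x)$ gives such a Borel subgroup of $G$. So a $W$-conjugate of $w$ is admissible for $B$.

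Let $w$ be admissible, with $x$ as in the definition. Statements 1 and 2 follow from Lemma~\ref{slice} and induction, since $G\cdot BwB=G\cdot\pr^{-1}(L\cdot B_LwB_L)$. For 3, choose $g\in\gamma\cap S$ with $m=\pr(g)\in B_LwB_L$. Then
$$\dim L-\delta_L(w)\le\dim L\cdot m\le\dim L\cdot g\le\nu+\dim L-\codim\gamma,$$
and we apply \eqref{delta}.\eop

To reach equality in part 3 we use the vector building $\cV$ of $G'$, that is, the Euclidean cone over its Tits building. We recall its standard properties, see \cite{AB,BH}. It is a complete CAT(0) space, covered by the apartments $aV$ for $a\in G$. The group $\widetilde G$ acts by isometries fixing $0$, and the stabilizer in $G$ of $y\in V$ is $P_y$. Any two closed chambers lie in a common apartment, so the scalar product $\langle y,z\rangle$ of two points is defined.

Every point can be written as $bp_0$ with $b\in B$ and a unique $p_0\in V$. The retraction $bp_0\mapsto p_0$ does not increase distances, so
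\begin{equation}\label{retr}
\langle y,bp_0\rangle\le\langle y,p_0\rangle\quad\text{for } y\in V,\quad\text{with equality if $y$ is dominant.}
\end{equation}

A cocharacter $\lambda$ of $G$ determines a point of $\cV$; for $\lambda\in Y$ this is its orthogonal projection to $V$. If $h\in D$ and $\bar h=\lim_{t\to0}\lambda(t)\cdot h$ exists, then $\bar h$ commutes with $\lambda$ and $h\in R_u(P_\lambda)\bar h$. In particular, $h$ fixes the point determined by $\lambda$. Conversely, if $\lambda$ takes values in $G'$ and $h$ fixes this point, then the limit exists.

The fixed point set $F_h\subseteq\cV$ of $h\in D$ is a closed convex cone. Let $p_h(y)$ be the point of $F_h$ nearest to $y$. The map $p_h$ does not increase distances. As $F_h$ is a cone, $p=p_h(y)$ satisfies
\begin{equation}\label{proj}
\langle y,p\rangle=|p|^2,\qquad d(y,F_h)^2=|y|^2-|p|^2 .
\end{equation}
We say that $y$ is {\em $h$-semistable} if $\langle y,p\rangle\le0$ for all $p\in F_h$, or equivalently if $p_h(y)=0$.

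\begin{lemma}\label{ss}
\begin{enumerate}
\item There is a finite set $\Lambda$ of rational vectors of $V$ with the following property. For each $h\in D$ there is a subset $\Lambda_h\subseteq\Lambda$ such that a dominant $y$ is $h$-semistable if and only if $\langle y,p_0\rangle\le0$ for all $p_0\in\Lambda_h$.
\item Let $h\in BwB$. If $y$ and $z=2y-wy-w^{-1}y$ are dominant, then $z$ is $h$-semistable. In particular, every vector adapted to $w$ is $h$-semistable.
\end{enumerate}
\end{lemma}
\pf 1. Let $\Lambda$ consist of the $W$-conjugates of the sums of distinct fundamental coweights. If $h$ fixes $p$, it permutes the edges of the closed facet of $p$. So $p$ is a non-negative combination of $h$-fixed points of that closed facet which belong to $B\Lambda$. Since $\langle y,\cdot\rangle$ is linear on closed facets, it suffices to test semistability on $F_h\cap B\Lambda$. Now use \eqref{retr}.

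2. Let $p=bp_0\in F_h$. Since $hy\in Bwy$, \eqref{retr} gives
$$\langle y,p_0\rangle=\langle y,p\rangle=\langle hy,p\rangle\le\langle wy,p_0\rangle .$$
Using $h^{-1}$ we also get $\langle y,p_0\rangle\le\langle w^{-1}y,p_0\rangle$. Hence $\langle z,p\rangle=\langle z,p_0\rangle\le0$.\eop

From now on, $X$ denotes a closed $G$-stable subset of $D$ containing exactly one closed class. Examples are the closure of a class and a fibre of the quotient $D\to D/\!/G$.

Let $\theta(X)$ be the least angle between $x$ and $hx$, where $h\in X$ and $x\neq0$ is $h$-semistable. If there is no such pair, put $\theta(X)=2\pi$. Otherwise the minimum exists. Indeed, we may take $x$ dominant of norm $1$. For $h\in BwB$ the angle is then the one between $x$ and $wx$, and there are finitely many pairs $(w,\Lambda_h)$. The minimum is positive, because a non-zero fixed point is not semistable. We put $\kappa=2\sin(\theta(X)/2)$.

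\begin{lemma}\label{gap}
Let $h\in X$. If $\theta(X)\le\pi$, then $d(y,hy)\ge\kappa\,d(y,F_h)$ for all $y\in\cV$. If $\theta(X)=2\pi$, then $h$ centralizes $G'$.
\end{lemma}
\pf Let $y\in\cV$ and $p=p_h(y)$. We claim that there are $\bar h\in X$ and an $\bar h$-semistable point $z$ such that
$$|z|=d(y,F_h),\qquad d(z,\bar hz)\le d(y,hy).$$
We may assume $y,p\in V$. Choose a cocharacter $\lambda\in V$ fixed by $h$ with $P_\lambda=P_p$. Write $h=u\bar h$, where $u\in R_u(P_\lambda)$ and $\bar h=\lim\lambda(t)\cdot h\in X$. Then $\bar h$ fixes $p$.

Let $H=Z_G(\lambda)$. The fixed point set of the torus $\lambda(k^*)$ in $\cV$ is $HV$, and any two of its points lie in an apartment $aV$ with $a\in H$. The roots of $H$ vanish at $p$, so the translations $av\mapsto a(v\pm p)$, for $a\in H$ and $v\in V$, are well-defined isometries of $HV$. They commute with $\bar h$. Put $z=y-p$. Then
$$d(z,\bar hz)=d(y,\bar hy)\le d(y,u\bar hy),$$
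by \eqref{retr} applied to such an apartment containing $y$ and $\bar hy$ and to a Borel subgroup of $P_\lambda$.

Let $q=p_{\bar h}(z)$. The torus $\lambda(k^*)$ fixes $z$ and commutes with $\bar h$, so it fixes $q$. Thus $q\in HV$. For small $\epsilon>0$, the point $p+\epsilon q$ is fixed by $\bar h$ and by $u$, so it lies in $F_h$. By \eqref{proj}, its squared distance from $y$ is $|z|^2-(2\epsilon-\epsilon^2)|q|^2$. Since $|z|=d(y,F_h)$, we get $q=0$. This proves the claim, and with it the first assertion.

If $\theta(X)=2\pi$, the claim forces $z=0$ for every $y$. So $h$ acts trivially on $\cV$. Then $a\mapsto a^{-1}hah^{-1}$ takes values in the centre of $G$. It is therefore a homomorphism, and it is trivial on $G'$.\eop

\begin{lemma}\label{eigen}
If $\theta(X)\le\pi$, there are $w\in W_D$ with $X\cap BwB\ne\emptyset$ and a vector adapted to $w$ of angle $\theta(X)$.
\end{lemma}
\pf Let $(h,x)$ realize $\theta=\theta(X)$. After conjugation, $x$ and $hx$ lie in $V$, and $y=x+\epsilon hx$ is dominant for all small $\epsilon\ge0$. If $h\in BwB$, then $hx=wx$. Since $p_h(x)=0$, we have $|p_h(y)|\le\epsilon|x|$. By Lemma~\ref{gap} and \eqref{proj},
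$$|y-wy|^2=d(y,hy)^2\ge\kappa^2\bigl(|y|^2-\epsilon^2|x|^2\bigr),$$
with equality at $\epsilon=0$. Put $\eta=wx+w^{-1}x-2\cos\theta\,x$. The terms of order $\epsilon$ give $\langle\eta,wx\rangle\le0$. On the other hand, $\langle\eta,x\rangle=0$ and $\langle\eta,wx\rangle=\langle\eta,w^{-1}x\rangle$. So $|\eta|^2=2\langle\eta,wx\rangle\le0$, and $x\in V_w^\theta$.

For small $\epsilon>0$, a root vanishing at $y$ vanishes on the span of $x$ and $wx$, which is $w$-stable. Hence $y$ is adapted to $w$.\eop

The main step is to show that, at the angle $\theta(X)$, an element of $X\cap S$ is determined up to finitely many choices by its projection to $M$.

\begin{proposition}\label{rigid}
Let $x$ be adapted to $w$, of angle $\theta(X)$, and let $N=X\cap S$.
\begin{enumerate}
\item Every $L$-invariant regular function on $N$ takes finitely many values.
\item Let $h\in N$ and let $\lambda$ be a cocharacter of $L$. If $\lim_{t\to0}\lambda(t)\cdot\pr(h)$ exists, then $\lim_{t\to0}\lambda(t)\cdot h$ exists in $N$. In particular, a torus of $L$ centralizing $\pr(h)$ centralizes $h$.
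\item The map $\pr\colon N\to M$ has finite fibres.
\end{enumerate}
\end{proposition}
\pf 1. We first show that for $h\in X\cap\overline{PwP}$,
\begin{equation}\label{sslocus}
x\text{ is $h$-semistable}\iff h\in PwP .
\end{equation}
If $h\in PwP$, this follows from Lemma~\ref{ss}(2). Otherwise $h\in Bw'B$, where $w'\notin W_M$ lies below an element of $W_M$ in the Bruhat order. Then $w'x-wx$ is a non-negative combination of positive coroots, so $\langle x,w'x\rangle\ge\langle x,wx\rangle$. Equality would give $w'x-wx\in V_L$. As $wx\perp V_L$ and $|w'x|=|wx|$, this would force $w'x=wx$, that is, $w'\in W_M$. So the angle between $x$ and $hx$ is less than $\theta(X)$, and $x$ is not $h$-semistable.

Choose a rational vector $\chi\in V$ whose pairings with $\Phi$ and $\Lambda$ have the same signs, zero included, as those of $x$. Then $P_\chi=P$, and \eqref{sslocus} holds with $\chi$ in place of $x$. A multiple of $\langle\chi,\cdot\rangle$ is a dominant weight, and it defines an ample $G$-linearized line bundle on $G/P$. Consider the closed subvariety
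$$Z=G\times^P(X\cap\overline{PwP})\subseteq X\times G/P ,$$
which is projective over $X$.

By the Hilbert--Mumford criterion \cite{Ke,GHH}, a point $(h,P)\in Z$ is unstable exactly when there is a cocharacter $\lambda$ such that $\lim\lambda(t)\cdot h$ exists and $\langle\chi,\lambda\rangle>0$. This means that $\chi$ is not $h$-semistable. By \eqref{sslocus} and Lemma~\ref{slice}(2),
$$Z^{ss}=G\times^P(X\cap PwP)\cong G\times^LN.$$
The quotient $Z^{ss}/\!/G$ is projective over $X/\!/G$, which is a point. So an $L$-invariant regular function on $N$ descends to a projective variety, and it takes finitely many values.

2. After conjugation by $L$, we may assume that $\lambda\in Y$ is dominant for $\Phi_L$. Let $\mu$ be its projection to $V$. Put $m=\pr(h)$ and $\bar m=\lim\lambda(t)\cdot m$. Then $\bar m\in Z_L(\lambda)n$ for some $n\in M$ which normalizes $T$ and commutes with $\lambda$. We have $nx=wx$ and $n\mu=\mu$, and $x$ is orthogonal to the fixed space of $n$. So $x\perp\mu$.

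Fix a small $\epsilon>0$ and put $y=x+\epsilon\mu$. Then $y$ is dominant, $P_y=(L\cap P_\lambda)U$ and $h\in P_yn$. Therefore
$$d(y,hy)=|y-ny|=\kappa|x|,\qquad |y|^2=|x|^2+\epsilon^2|\mu|^2 .$$
Write $p_h(y)=bp_0$ with $b\in B$ and $p_0\in V$. Lemma~\ref{gap} and \eqref{proj} give $|p_0|\ge\epsilon|\mu|$. Since $x$ is $h$-semistable, we also have
$$|p_0|^2=\langle y,p_0\rangle\le\epsilon\langle\mu,p_0\rangle .$$
These two inequalities imply $|p_0-\epsilon\mu|^2\le0$. So $h$ fixes $b\mu$. As $B_L$ fixes $\mu$, there is $v\in U$ such that $h'=v\cdot h$ fixes $\mu$. Then $h'\in P_\lambda n$, so $\lim\lambda(t)\cdot h'$ exists in $D$.

The element $h'$ lies in $R_u(P_y)\,\bar m\,U$. This set is closed in $D$, being an orbit of a unipotent group on an affine variety. It is stable under conjugation by $\lambda(k^*)$ and is contained in $PwP$. Hence the limit lies in $PwP$. By Lemma~\ref{slice}(2), $\lambda(t)\cdot h$ has a limit in $S$, hence in $N$.

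If $\lambda$ centralizes $m$, this applies to $\lambda$ and to $-\lambda$. Since $N$ is affine, $\lambda$ then centralizes $h$.

3. Suppose first that $L\cdot m$ is closed in $M$. Then $Z_L(m)^\circ$ is reductive \cite{Ri}, so it is generated by its tori. By 2, it acts trivially on the fibre of $N$ over $m$. Hence every $L$-orbit in the closed set $N\cap\pr^{-1}(L\cdot m)$ meets this fibre in a finite set and has dimension $\dim L\cdot m$. All these orbits are therefore closed. Invariant functions separate closed orbits, so by 1 there are finitely many of them. Thus the fibre over $m$ is finite.

Now let $h\in N$ be arbitrary. By \cite{Ke}, some cocharacter $\lambda$ of $L$ takes $\pr(h)$ in the limit to a closed orbit. By 2, $h_0=\lim\lambda(t)\cdot h$ exists in $N$, and we have just seen that it is isolated in its fibre. The points isolated in their fibres form an open $L$-stable subset of $N$. This subset contains $h_0$, so it contains $h$.\eop

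We obtain a new proof of the finiteness theorem of Lusztig \cite{L76}; see \cite{Sp} for disconnected groups. For $D=G$, one may take $X$ to be the unipotent variety.

\begin{corollary}\label{finite}
The set $X$ is a finite union of classes. In Proposition~\ref{rigid}, $N$ is a finite union of $L$-orbits.
\end{corollary}
\pf We use induction on $\dim V$. By Proposition~\ref{rigid}(1), $\pr(N)$ lies in finitely many fibres of $M\to M/\!/L$. By induction it is a finite union of $L$-orbits. By Proposition~\ref{rigid}(3), so is $N$.

If $\theta(X)=2\pi$, Lemma~\ref{gap} shows that all elements of $X$ have the same centralizer, because they act in the same way on the centre of $G$. So all classes in $X$ are closed, and there is only one.

Otherwise, take $(w,x)$ from Lemma~\ref{eigen}. Then $G\cdot N=X\cap G\cdot S$ is a non-empty open subset of $X$ and a finite union of classes. We conclude by Noetherian induction on $X$.\eop

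The next lemma says that no smaller angle appears when we pass to $L$.

\begin{lemma}\label{up}
Let $\gamma$ be a class and let $x$ be adapted to $w$, of angle $\theta=\theta(\overline\gamma)$. If $w'\in W_M\cap W_\gamma$ is admissible for $L$, then $\theta(w')=\theta$. In particular, $w'$ is admissible for $G$.
\end{lemma}
\pf Since $x\in V_{w'}^\theta$, we have $\theta'=\theta(w')\le\theta$. Suppose that $\theta'<\theta$. There is a non-zero $z\in V_{w'}^{\theta'}$ which is dominant for $\Phi_L$. This is clear if the angle $\theta'$ occurs on $V\cap V_L^\perp$. If it does not, it is the least angle of $w'$ on $V_L$, and admissibility for $L$ provides $z$.

For small $\epsilon>0$, both $y=x+\epsilon z$ and
$$y'=2y-w'y-w'^{-1}y=(2-2\cos\theta)x+\epsilon(2-2\cos\theta')z$$
are dominant. By Lemma~\ref{ss}(2), $y'$ is $g$-semistable for $g\in\gamma\cap Bw'B$. The spaces $V_{w'}^\theta$ and $V_{w'}^{\theta'}$ are orthogonal, so the angle between $y'$ and $w'y'$ is less than $\theta$. This contradicts the definition of $\theta(\overline\gamma)$.\eop

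We can now prove the dimension formula.

\begin{theorem}\label{formula}
Let $\gamma$ be any class in $D$. Then $W_\gamma$ contains admissible elements. If $w$ is minimal among them, then $\theta(w)=\theta(\overline\gamma)$ and
$$\codim\gamma=\delta(w)=\ell(w)+|\Phi^w|+\dim T^w.$$
Moreover, some element of $\gamma\cap BwB$ centralizes $(T^w)^\circ$.
\end{theorem}
\pf We use induction on $\dim V$. If $\theta(\overline\gamma)=2\pi$, every $g\in\gamma$ centralizes $G'$, so it normalizes $T$ and $B$. Then $W_\gamma$ consists of the single element $w=gT$, which acts trivially on $V$, and $Z_G(g)=G'T^w$. All assertions follow.

Let $\theta(\overline\gamma)\le\pi$. Lemma~\ref{eigen} gives an adapted vector of angle $\theta(\overline\gamma)$ whose slice meets $\overline\gamma$. By Lemma~\ref{slice}(3), the slice contains some $g\in\gamma$. Apply the induction hypothesis to the class of $\pr(g)$. By \eqref{cells} and Lemma~\ref{up}, $W_\gamma$ contains an admissible element with least angle $\theta(\overline\gamma)$.

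Now let $w$ be minimal among the admissible elements of $W_\gamma$. By the above, $\theta(w)\le\theta(\overline\gamma)$. Take $x$ as in the definition of admissibility of $w$, and let $L,M,S$ refer to $(w,x)$. By Lemma~\ref{ss}(2), $\theta(w)=\theta(\overline\gamma)$. So Proposition~\ref{rigid} applies with $X=\overline\gamma$.

By \eqref{cells} and Lemma~\ref{adm}(2), the set $\gamma\cap\pr^{-1}(L\cdot B_LwB_L)$ is non-empty and open in $\gamma\cap S$. By Corollary~\ref{finite}, it is a finite union of $L$-orbits. By Lemma~\ref{slice}(3), one of them has dimension $\nu+\dim L-\codim\gamma$. Its image is a class $\gamma_1$ in $M$, which has the same dimension by Proposition~\ref{rigid}(3). Hence
$$\codim\gamma=\nu+\codim_M\gamma_1 .$$

We have $w\in W_{\gamma_1}\subseteq W_\gamma$. By Lemma~\ref{up}, every admissible element of $W_{\gamma_1}$ is admissible for $G$, so $w$ is minimal among them. By induction $\codim_M\gamma_1=\delta_L(w)$. The formula follows from \eqref{delta} and Lemma~\ref{adm}(1).

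Induction also gives $m\in\gamma_1\cap B_LwB_L$ centralizing $(T^w)^\circ$. A preimage of $m$ in $\gamma\cap S$ lies in $BwB$, and it centralizes $(T^w)^\circ$ by Proposition~\ref{rigid}(2).\eop

The last assertion of the theorem provides the link with elements of minimal length. The length computation below is known \cite{HN,Yun}; we derive it by the Sturm--Hurwitz argument on sign changes.

\begin{lemma}\label{minlength}
Let $w$ be admissible, and suppose that some $g\in\gamma\cap BwB$ centralizes $A=(T^w)^\circ$. Then $W_\gamma$ contains an element of minimal length in the $W$-conjugacy class of $w$.
\end{lemma}
\pf Let $H=Z_G(A)$. Its roots are those vanishing on $Y^w$. For a generic $v\in Y^w$, consider the Borel subgroup $B'=(B\cap H)R_u(P_v)$. We have $g\in H\dot w$, and the Bruhat decomposition of $H\dot w$ gives
$$g\in(B\cap H)\dot w(B\cap H)\subseteq B'wB'.$$
As $w$ normalizes $R_u(P_v)$, Lemma~\ref{adm}(1) shows that its length with respect to $B'$ is $\frac1{2\pi}\sum_{\alpha\in\Phi_H}\vartheta_w(\alpha)$. It suffices to prove that no positive system gives a smaller length.

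Let a positive system be defined by a regular vector $y\in V$. Let $O$ be the orbit of $\alpha\in\Phi_H$, put $r=|O|$, and let $n=n(O)$ be computed in this positive system. The $r$-periodic function $f(j)=(w^j\alpha)(y)$ is a combination of the functions $e^{\pm ij\theta}$ with $\vartheta_w(\alpha)\le\theta\le\pi$. It changes sign $2n$ times in a period, say between $j_a$ and $j_a+1$ for $1\le a\le2n$. The function
$$q(j)=\prod_{a=1}^{2n}\sin\frac{\pi(j-j_a-1/2)}{r}$$
changes sign at the same places, so it is not orthogonal to $f$ on $\mathbb Z/r\mathbb Z$. It is a combination of the functions $e^{2\pi ijc/r}$ with $|c|\le n\le r/2$. Hence $\vartheta_w(\alpha)\le2\pi n/r$. Summing over the orbits in $\Phi_H$ gives the required bound.\eop

In the rest of the paper $D=G$. We need one property of the fibres of $\phi$, which we read from \cite{L12}.

\begin{lemma}\label{fibres}
If $\phi(C)=\gamma$ and $C\ne\Psi(\gamma)$, then $\Psi(\gamma)\prec C$.
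\end{lemma}
\pf We may assume that $G$ is almost simple. Consider the following substitutions of a factor of a characteristic polynomial:
$$\begin{array}{lll}
{\rm(a)}& t^j-1\ \mapsto\ (t^{j+1}-1)/(t-1), & j\ge1;\\
{\rm(b)}& t^j-1\ \mapsto\ (t^{\lceil j/2\rceil}+1)(t^{\lfloor j/2\rfloor}+1), & j\ge2;\\
{\rm(c)}& (t^j+1)(t-1)\ \mapsto\ t^{j+1}+1, & j\ge1.
\end{array}$$
Each lowers the least angle of the factor, except (b) with $j$ even, which keeps that angle and doubles its multiplicity. So each is strictly decreasing for $\prec$. We show that a sequence of substitutions leads from the polynomial of $C$ to that of $\Psi(\gamma)$. The sequence is non-empty by Theorem~\ref{known}(3).

In type $A$ the map $\phi$ is bijective. In types $B$, $C$ and $D$, a class is encoded in \cite[1.3]{L12} by a pair of multisets. A negative cycle of length $j$ gives an entry $2j$ of the first multiset and a factor $t^j+1$. A positive cycle of length $j$ gives two entries $j,j$ of the second and a factor $t^j-1$. The split classes of type $D$ are alone in their fibres \cite[1.4]{L12}.

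Let $\Psi(\gamma)=(r_*,p_*)$ and $C=(r'_*,p'_*)$. By \cite[1.5--1.7]{L12}, $p'_*$ is obtained from $p_*$ by adding pairs $j,j$. In the symplectic case, and in characteristic $2$, we have $r_*\cup p_*=r'_*\cup p'_*$. So each added pair corresponds to (b) with $j$ even.

In the remaining cases $\Xi(r_*)\cup p_*=\Xi(r'_*)\cup p'_*$, where $\Xi$ is the map of \cite[1.4]{L12}. By \cite[1.7]{L12}, $r_*$ is recovered from the decreasing sequence $\Xi(r_*)$ by adding $(-1)^i$ to the $i$-th entry whenever that entry is odd, and discarding a zero. Inserting two adjacent entries $j,j$ preserves the parity of all other positions. So each pair adds to $r'_*$ the entries $j,j$ if $j$ is even, and $j+1,j-1$ if $j$ is odd. This is (b), or (a) when $j=1$.

In the exceptional types the fibres are listed, for all characteristics, in \cite[2.2--2.6]{L12} with the labels of \cite{Car}. Substitution (a) replaces a component $A_{j-1}$ of a label by $A_j$, and adds a component $A_1$ when $j=1$. Tildes and primes do not affect the characteristic polynomial, and the following pairs have equal polynomials:
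$$A_3\sim B_2+A_1,\qquad D_4\sim B_3+A_1,\qquad D_4(a_1)+2A_1\sim2A_3,$$
$$2D_4\sim D_6(a_2)+2A_1,\qquad A_7+A_1\sim D_5+A_3 .$$
With these identifications, (a) accounts for every fibre except four in type $E_8$. The fibres $[2D_4(a_1),D_4(a_1)+A_3,(2A_3)'']$ and $[D_8(a_3),A_7'']$ are covered by (b), with $j=4$ and $j=8$. The fibres $[D_8(a_1),D_7]$ and $[D_8(a_2),D_7(a_1)]$ are covered by (c), with $j=1$ and $j=2$.\eop

Let $\underline W_\gamma$ be the set of conjugacy classes of $W$ contained in $W_\gamma$. Together with Lemma~\ref{adm}, the next statement gives both theorems of the Introduction.

\begin{theorem}\label{main}
Let $\gamma$ be a conjugacy class of $G$.
\begin{enumerate}
\item $\codim\gamma\le\delta(C)$ for all $C\in\underline W_\gamma$, with equality if $C$ is minimal in $\underline W_\gamma$.
\item If $\gamma$ is unipotent, then $\Psi(\gamma)$ is the unique minimal element of $\underline W_\gamma$.
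\end{enumerate}
\end{theorem}
\pf 1. Every class of $W$ contains an admissible element, so the inequality is Lemma~\ref{adm}(3). Let $w$ be minimal among the admissible elements of $W_\gamma$. By Theorem~\ref{formula}, Lemma~\ref{minlength} and Theorem~\ref{known}(1), the class of $w$ lies in $\underline W_\gamma$. So a minimal $C\in\underline W_\gamma$ has the same list of angles as $w$. An admissible element of $C$ is then minimal among the admissible elements of $W_\gamma$, and Theorem~\ref{formula} gives equality.

2. Let $C$ be minimal in $\underline W_\gamma$. By Theorem~\ref{known}(2), $\phi(C)\subseteq\overline\gamma$. By 1, applied to $\phi(C)$ and to $\gamma$,
$$\codim\phi(C)\le\delta(C)=\codim\gamma .$$
Hence $\phi(C)=\gamma$. Since $\Psi(\gamma)\in\underline W_\gamma$, Lemma~\ref{fibres} forces $C=\Psi(\gamma)$.\eop

We now recover the theorem of \cite{CC}, with its converse.

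\begin{corollary}\label{spherical}
For a unipotent class $\gamma$, the following are equivalent:
\begin{enumerate}
\item $\gamma$ is spherical;
\item $w^2=1$ for $w\in\Psi(\gamma)$;
\item $w_\gamma\in\Psi(\gamma)$.
\end{enumerate}
\end{corollary}
\pf One always has $w_\gamma^2=1$, and if $\gamma$ is spherical then $w^2=1$ for all $w\in W_\gamma$; see \cite[Theorems 2.1 and 2.3]{CC}. So each of 1 and 3 implies 2.

Assume 2 and let $w\in\Psi(\gamma)$ be admissible. By Lemma~\ref{adm}(1), $2\ell(w)=|\Phi\setminus\Phi^w|$. Theorem~\ref{main} then gives $\dim\gamma=\ell(w)+\rk(1-w)$. We finish as in \cite{CCC}. For $g\in\gamma\cap BwB$, the group $Z_B(g)$ lies in $B\cap gBg^{-1}$ and its image in $T$ lies in $T^w$. So $\dim B\cdot g\ge\ell(w)+\rk(1-w)$. Thus $B\cdot g$ is dense in $\gamma$, which gives 1 and $w=w_\gamma$.\eop

\begin{remark}{\rm
Let $G$ be almost simple, with Coxeter number $h$, and let $\gamma$ be the regular unipotent class. As recalled in \cite{CC}, $W_\gamma=W$, so $w_\gamma$ is the longest element. The minimal class is instead the Coxeter class $C$, with least angle $2\pi/h$, and $\delta(C)=|\Phi|/h=\dim T$.

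For any unipotent class $\gamma\ne\{1\}$ and $g\in\gamma$, the least angle $\theta$ of $\Psi(\gamma)$ can be read directly from the building. By Lemma~\ref{ss}(2), Lemma~\ref{gap} and Theorem~\ref{formula},
$$2\sin(\theta/2)=\min_{y\in\cV\setminus F_g}\frac{d(y,gy)}{d(y,F_g)} .$$}
\end{remark}

\begin{remark}{\rm
By Theorem~\ref{main}(1), every conjugacy class of $G$ has the least possible dimension among the classes $\gamma'$ with $C\subseteq W_{\gamma'}$, for some $C$. This proves uniformly, in every characteristic, that the sets used in \cite[\S5]{L15} to describe Lusztig's strata cover $G$. It also gives a uniform proof that $\phi$ is surjective, once $\phi$ is known to be well defined.

The uniform argument determines the angles of a minimal class of $\underline W_\gamma$ and its value of $\delta$, but it does not show that this class is unique. We have proved uniqueness only for unipotent classes of connected groups, and that step relies on Theorem~\ref{known} and Lemma~\ref{fibres}.}
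\end{remark}

\section{Acknowledgements}

Several ideas used here come from earlier work. The ordering of real eigenspaces by their angles, and the study of the function $|y-wy|^2$, are due to He and Nie \cite{HN}. The slices, and the ordering of roots by phase, go back to Sevostyanov \cite{Se1}. Malten \cite{Ma} proposed that the Bruhat cells of elements of this kind should give another construction of $\phi$ and of the strata. The use of convexity in the building to study instability follows Kempf \cite{Ke} and Rousseau.

\end{document}
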